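# Random walk in random environment and arbitrary scenery: necessary and sufficient conditions for a scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke and Saigo proved a functional limit theorem for a random walk among i.i.d. heavy-tailed resistances that observes an independent i.i.d. scenery. We remove all assumptions on the scenery, including its independence from the environment. We give necessary and sufficient conditions for tightness and for convergence, and we determine all possible limits. For i.i.d. resistances of tail index $\alpha$ and an independent scenery with convergent partial sums, the Franke–Saigo conclusion holds if and only if a Lindeberg condition of order $2\alpha$ holds. This condition can fail for stationary 1-dependent sceneries, and we exhibit the resulting phase transition.

## 1. Introduction

Let $r_j>0$ (resistances), $\eta_j>0$ (weights) and $\xi_j\in\mathbb R$ (scenery), $j\in\mathbb Z$, be random variables. Given them, let $X$ start at $0$ and jump from $j$ to $j+1$ at rate $1/(\eta_jr_j)$, and from $j$ to $j-1$ at rate $1/(\eta_jr_{j-1})$. We study
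$$\Xi(t)=\int_0^t\xi_{X(s)}\,ds .$$

### Previous results

Kesten and Spitzer [KS] treated homogeneous walks in i.i.d. scenery. Kawazu and Kesten [KK] and Kawazu [K] found the scaling limits of $X$. Franke and Saigo [FS, Theorem 1] combined the two theories under these hypotheses:

- $\eta\equiv1$, and the $r_j$ are i.i.d. in the normal domain of attraction of a one-sided $\alpha$-stable law, $\alpha<1$;
- the $\xi_j$ are i.i.d., independent of the $r_j$, and in the normal domain of attraction of a $\beta$-stable law.

They showed that $n^{-1/\alpha-1/\beta}\,\Xi(n^{1+1/\alpha}t)$ converges under the annealed law to $\int L_*(t,x)\,dZ(x)$. Here $L_*$ is the local time of the limit of $X$, and $Z$ is a stable Lévy process. I know of no stronger theorem for this model.

For homogeneous walks, sufficient conditions for convergence in dependent sceneries are given in [LN, P, GP, DG]. Iftimie, Pardoux and Piatnitski [IPP] let the scenery depend on the environment, for uniformly elliptic diffusions with bounded mixing coefficients. Limit theorems for additive functionals of Itô diffusions appear in [KKM] and [RY, Ch. XIII]. Convergence of local times is known for general resistance spaces [CHK, N]. Ooi [O] characterizes the convergence of positive additive functionals of a fixed process.

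### What is new

1. Theorem 1 gives necessary and sufficient conditions for tightness and convergence with **no hypothesis on the scenery**. It identifies all limits and gives convergence in law of the quenched distributions.
2. Theorem 2 determines exactly when the conclusion of [FS] holds for an independent scenery with convergent partial sums. It covers all three regimes of [KK].
3. Theorem 3 extends [FS] to sceneries that depend on the environment. The limit is then not determined by the limits of the two partial-sum processes.
4. Theorem 4 exhibits a phase transition, with new exponents and limits of nonzero quadratic variation.

Like [FS], this paper concerns nearest-neighbour walks in continuous time.

The sufficiency proof combines known tools: Stone's time change [S], the Bouleau–Yor integral [BY] (used for sceneries in [IPP]), and the asymptotic Knight argument [RY, §XIII.2]. Necessity rests on an inverse inequality (Proposition 7) and on recovering the scenery from one trajectory (Lemma 8).

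## 2. Results

### Scaling

The joint law of $(r,\eta,\xi)$ is arbitrary and may depend on $n$. We assume $\sum_{j\ge0}r_j=\sum_{j<0}r_j=\infty$, so that $X$ is recurrent. For $k<0$, read $\sum_{0\le j<k}$ as $-\sum_{k\le j<0}$. Given constants $a_n,b_n,h_n>0$, put
$$S_n(x)=\frac1{a_n}\sum_{0\le j<\lfloor nx\rfloor}r_j,\qquad \mu_n=\frac1{h_n}\sum_j\eta_j\delta_{j/n},\qquad z_n(x)=\frac1{b_n}\sum_{0\le j<\lfloor nx\rfloor}\eta_{j+1}\xi_{j+1},$$
$$X_n(t)=\frac{X(a_nh_nt)}n,\qquad \Xi_n(t)=\frac{\Xi(a_nh_nt)}{a_nb_n}.$$
Write $s_{n,j}=S_n(j/n)$ and $z_{n,j}=z_n(j/n)$. Let $Q_n$ be the quenched law of $(X_n,\Xi_n)$, that is, its law given $(r,\eta,\xi)$. In [FS], $a_n=n^{1/\alpha}$, $b_n=n^{1/\beta}$ and $h_n=n$.

We use the $J_1$ topology for càdlàg functions, the locally uniform topology for continuous functions, and the vague topology for Radon measures. The letter $K$ always denotes a positive integer.

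Call a pair $(W,\mu)$ *regular* if:

- $W:\mathbb R\to\mathbb R$ is càdlàg and strictly increasing, $W(0-)=W(0)=0$, and $W(\pm\infty)=\pm\infty$;
- $\mu$ is a Radon measure of full support with no atom at a jump of $W$.

Our only standing hypothesis is

**(E)** $(S_n,\mu_n)\Rightarrow(W,\mu)$, and $(W,\mu)$ is almost surely regular.

It holds in all three regimes of [KK], and for stationary ergodic environments with finite means.

The intervals $(W(x-),W(x))$, for $x$ a jump of $W$, are called *gaps*. The function $\phi(y)=\inf\{x:W(x)>y\}$ is continuous. Let $m$ be the image of $\mu$ under $W$. Its support is the complement of the union of the gaps.

Let $\phi_n$ be the piecewise linear function with $\phi_n(s_{n,j})=j/n$. Define
$$f_n=z_n\circ\phi_n-\bar z_n,\qquad \bar z_n=\int_0^1z_n\circ\phi_n\,dy,$$
$$F_n(y)=\int_0^yf_n,\qquad q_n=f_n^2\,dy,\qquad D_n=(S_n,\mu_n,F_n,q_n).$$
Thus, besides $\mu_n$, the *datum* $D_n$ records the partial sums of the three series $a_n^{-1}\sum_j r_j(z_{n,j}-\bar z_n)^k$, $k=0,1,2$.

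### The limits

Call $D=(W,\mu,F,q)$ *admissible* if:

- $(W,\mu)$ is regular;
- $F(y)=\int_0^yf$ and $F(1)=0$, where $f\in L^2_{\rm loc}$ is a.e. constant on each gap;
- $q=f^2dy+\nu$, where $\nu$ is a nonnegative Radon measure that charges no gap.

Let $B,B'$ be independent Brownian motions from $0$ with variance $2t$. This normalization matches the jump rates. Let $L_t(y)$ be the jointly continuous occupation density of $B$. For $g\in L^2_{\rm loc}$ set
$$I_t(g)=\int_0^{B_t}g(y)\,dy-\int_0^tg(B_s)\,dB_s .$$
This is linear in $g$ and vanishes on constants. By the Itô–Tanaka formula,
$$I_t(g)=\int L_t(y)\,dg(y)\quad\text{for step functions }g. \tag{1}$$

For admissible $D$, put $A_t=\int L_t\,dm$, $C_t=\int L_t\,d\nu$ and $\tau_t=\inf\{s:A_s>t\}$. Let $Q_D$ be the law of
$$X_*(t)=\phi(B_{\tau_t}),\qquad \Xi_*(t)=I_{\tau_t}(f)+B'(C_{\tau_t}). \tag{2}$$
Both processes are continuous, by Lemma 5. When $D$ is random, we take $(B,B')$ independent of it. We write $L_*(t,x)=L_{\tau_t}(W(x))$.

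**Theorem 1.** *Assume (E).*

**(a)** *The following are equivalent.*

- *(a1) For every $t$, the sequence $(\Xi_n(t))_n$ is tight.*
- *(a2) The sequence $(\Xi_n)$ is tight in $C[0,\infty)$.*
- *(a3) For every $K$, the following sequence is tight:*
$$\mathcal H_n(K)=\min_{c\in\mathbb R}\sum_{-Kn\le j<Kn}\frac{r_j}{a_n}(z_{n,j}-c)^2 .$$

**(b)** *The following are equivalent.*

- *(b1) The finite-dimensional distributions of $(X_n,\Xi_n)$ converge, jointly with $\mu_n$.*
- *(b2) $D_n$ converges in law.*

*In that case the limit $D$ is a.s. admissible and $(D_n,Q_n)\Rightarrow(D,Q_D)$. In particular, $(D_n,X_n,\Xi_n)\Rightarrow(D,X_*,\Xi_*)$ in the functional sense.*

**(c)** *Every admissible $D$ is the limit of $D_n$ for some deterministic array $(r,\eta,\xi)$.*

The words "jointly with $\mu_n$" can be dropped when $\mu$ is deterministic, as in [FS]. The quantity $\mathcal H_n(K)$ is a local version of the squared $H_{-1}$ norm of Kipnis and Varadhan [KV].

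### The sharp form of the Franke–Saigo theorem

Consider the following setting.

**(I)** We have $\eta\equiv1$ and $h_n=n$. The $r_j$ form a fixed i.i.d. sequence, and $a_n^{-1}(r_1+\dots+r_n)$ converges in law to a strictly positive variable. The scenery is independent of $(r_j)$ and otherwise arbitrary.

By Skorokhod's functional limit theorem, (E) then holds. The measure $\mu$ is Lebesgue measure, and $W$ is a two-sided stable subordinator or a linear function.

The *normal case* means that $a_n=n^{1/\alpha}$ and either $P(r_0>t)\sim ct^{-\alpha}$ with $\alpha<1$, or $Er_0<\infty$ and $\alpha=1$.

Put $\Phi(t)=E[1\wedge tr_0]$. For a process $Z$ with $Z\circ\phi\in L^2_{\rm loc}$, write
$$\Xi^Z(t)=I_{\tau_t}(Z\circ\phi).$$
Suppose $Z$ is a Lévy process independent of $W$. Applying (1) to $Z(\delta\lfloor\phi/\delta\rfloor)$ shows that $\Xi^Z(t)$ is the limit in probability, as $\delta\to0$, of
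$$\sum_kL_*(t,k\delta)\big(Z(k\delta)-Z((k-1)\delta)\big).$$
So in that case $\Xi^Z(t)=\int L_*(t,x)\,dZ(x)$ is the limit found in [FS].

**Theorem 2.** *Assume (I).*

**(a)** *In the normal case, $(\Xi_n)$ is tight if and only if $\inf_c\int_{-K}^K|z_n(x)-c|^{2\alpha}dx$ is tight for every $K$.*

**(b)** *Suppose the finite-dimensional distributions of $z_n$ converge to those of a process $Z$ that is continuous in probability. Take $Z$ measurable and independent of $W$. Then the following are equivalent.*

- *(FS) Almost surely $Z\circ\phi\in L^2_{\rm loc}$, and the finite-dimensional distributions of $\Xi_n$ converge to those of $\Xi^Z$.*
- *(L) For every $K$,*
$$\lim_{M\to\infty}\limsup_nE\Big[1\wedge\sum_{-Kn\le j<Kn}\Phi(z_{n,j}^2/a_n)\,1_{\{|z_{n,j}|>M\}}\Big]=0 .$$

*When they hold, all conclusions of Theorem 1(b) hold with $\Xi_*=\Xi^Z$. In the normal case, (L) is equivalent to*
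$$\lim_{M\to\infty}\limsup_nE\Big[1\wedge\int_{-K}^K|z_n|^{2\alpha}1_{\{|z_n|>M\}}\,dx\Big]=0\quad\text{for every }K. \tag{3}$$

Under the hypotheses of [FS], $\sup_{|x|\le K}|z_n(x)|$ is tight, so (L) is immediate. Condition (3) also holds if, for some $p>2\alpha$, $\sup_n\int_{-K}^KE|z_n|^p\,dx<\infty$ for every $K$. Thus for $\alpha<1$, finite-dimensional convergence and locally bounded second moments suffice. No stationarity, mixing or path tightness of the scenery is needed.

### Two new phenomena

**Theorem 3 (scenery depending on the environment).** *Let $\zeta_j$ be random variables and put $U_n(x)=b_n^{-1}\sum_{0\le j<\lfloor nx\rfloor}\zeta_j$. Suppose $((S_n,U_n),\mu_n)\Rightarrow((W,Z),\mu)$, where the pair converges in the $J_1$ topology of $\mathbb R^2$-valued paths and $(W,\mu)$ is regular. Fix $p\in\mathbb R$ and let*
$$\eta_j\xi_j=p\zeta_j+(1-p)\zeta_{j-1}.$$
*Then the conclusions of Theorem 1(b) hold with $\Xi_*=\Xi^{Z_p}$, where $Z_p(x)=pZ(x)+(1-p)Z(x-)$.*

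*If $W$ and $Z$ have a common jump with positive probability, then different values of $p$ give different laws of $(\mu,X_*,\Xi_*)$.*

With $\eta\equiv1$ and $p=1$, this covers i.i.d. pairs $(r_j,\xi_j)$ whose normalized sums converge jointly, whatever the dependence within a pair.

**Theorem 4 (phase transition).** *Let $\eta\equiv1$ and $\xi_j=\xi'_j+\zeta_j-\zeta_{j-1}$, where $(r_j)$, $(\xi_j')$ and $(\zeta_j)$ are independent i.i.d. sequences such that:*

- *$P(r_0>t)\sim t^{-\alpha}$ with $0<\alpha<1$;*
- *$n^{-1/\beta}\sum_{j=1}^n\xi_j'\Rightarrow Z(1)$, where $Z$ is a two-sided $\beta$-stable Lévy process;*
- *$P(|\zeta_0|>t)\sim t^{-\gamma}$ with $\gamma>0$.*

*Put*
$$\frac1{\gamma_c}=\frac1\beta+\frac1{2\alpha},\qquad a_n=n^{1/\alpha},\qquad h_n=n,\qquad b_n=n^{\max\{1/\beta,\;1/\gamma-1/(2\alpha)\}}.$$
*Then the conclusions of Theorem 1(b) hold with*
$$\Xi_*=\begin{cases}\Xi^Z,&\gamma>\gamma_c,\\ \Xi^Z+\mathcal N,&\gamma=\gamma_c,\\ \mathcal N,&\gamma<\gamma_c,\end{cases}\qquad \mathcal N(t)=B'\Big(\int L_*(t,x)\,dV(x)\Big).$$
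*Here $V$ is a two-sided driftless subordinator with Lévy tail $E[r_0^{\gamma/2}]\,t^{-\gamma/2}$, and $W,Z,V,B,B'$ are independent.*

For every $\gamma$, the partial sums of this scenery, divided by $n^{1/\beta}$, converge to $Z$ in finite-dimensional distributions. So (L) cannot be omitted from Theorem 2. For $\gamma<\gamma_c$, the scaling exponent $(1+\alpha/\beta)/(1+\alpha)$ of [FS] is replaced by $(1/2+\alpha/\gamma)/(1+\alpha)$.

## 3. Convergence of the data implies convergence of the processes

In this section all data are deterministic.

Suppose $(S_n,\mu_n)\to(W,\mu)$ with $(W,\mu)$ regular. Let $m_n=h_n^{-1}\sum_j\eta_j\delta_{s_{n,j}}$. We use three elementary facts.

- **(G1)** $\phi_n\to\phi$ locally uniformly. Indeed, these monotone functions converge pointwise to a continuous limit.
- **(G2)** $m_n\to m$. Indeed, $S_n(x_n)\to W(x)$ whenever $x_n\to x$ and $W$ is continuous at $x$, which holds for $\mu$-a.e. $x$. Also, the preimages of a compact set under the $S_n$ are uniformly bounded.
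- **(G3)** For each gap $(u,v)$ there are $j_n$ with $s_{n,j_n}\to u$ and $s_{n,j_n+1}\to v$. This is the convergence of jumps under $J_1$.

Put $A^n_t=\int L_t\,dm_n$, with right-continuous inverse $\tau^n$. By Stone's representation [S], $\phi_n(B_{\tau^n})$ has the law of $X_n$. The time it spends at $j/n$ before time $t$ is $h_n^{-1}\eta_jL_{\tau_t^n}(s_{n,j})$. Since $f_n$ jumps by $\eta_j\xi_j/b_n$ at $s_{n,j}$, formula (1) shows that
$$Q_n\text{ is the law of }\big(\phi_n(B_{\tau^n_t}),\,I_{\tau^n_t}(f_n)\big)_{t\ge0}. \tag{4}$$

**Lemma 5.** *Let $D$ be admissible. Almost surely, $\phi(B)$, $I(f)$ and $C$ are constant on every interval on which $A$ is constant. Consequently $X_*$ and $\Xi_*$ are continuous.*

*Proof.* By continuity, it suffices to treat intervals $[s,t]$ with rational endpoints. Suppose $A_s=A_t$. The continuous function $L_t-L_s\ge0$ then vanishes on $\operatorname{supp}m$, which contains $\operatorname{supp}\nu$. Hence $C_s=C_t$.

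Local time at a fixed level grows immediately after the first visit to that level after time $s$. Apply this to a countable dense subset of $\operatorname{supp}m$. It follows that the interior of $B([s,t])$ misses $\operatorname{supp}m$. So $B([s,t])$ lies in the closure of one gap, and $\phi(B)$ is constant on $[s,t]$.

Let $c$ be the value of $f$ on that gap; there are only countably many such values. On $[s,t]$, the process $F(B)-cB$ is constant. So is $\int(f(B)-c)\,dB$, because its bracket is constant there. Thus $I(f)$ is constant on $[s,t]$.

The last claim holds because $\tau$ jumps only across intervals on which $A$ is constant. ∎

**Proposition 6.** *Suppose $D_n\to D=(W,\mu,F,q)$ with $(W,\mu)$ regular. Then $D$ is admissible and $Q_n\to Q_D$. Moreover, $\nu=0$ if and only if $f_n\to f$ in $L^2_{\rm loc}$.*

*Proof.* **Admissibility.** Since $q_n$ converges, $(f_n)$ is bounded in $L^2$ on compact sets. Since $F_n\to F$, it follows that $F=\int_0^\cdot f$ and that $f_n\to f$ weakly in $L^2$ on compact sets. With $g_n=f_n-f$,
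$$g_n^2\,dy=q_n-2f_nf\,dy+f^2dy\longrightarrow q-f^2dy=:\nu .$$
So $\nu\ge0$, and $\nu=0$ exactly when the convergence is strong. By (G3), $f_n$ is constant on any given compact subinterval of a gap once $n$ is large. Hence $f$ is constant on each gap and $\nu$ charges no gap.

**The second Brownian motion.** Let $M_n=-\int_0^\cdot g_n(B)\,dB$. Almost surely, locally uniformly in $t$,
$$A^n_t\to A_t,\qquad \langle M_n\rangle_t=2\int L_tg_n^2\,dy\to2C_t,\qquad \langle M_n,B\rangle_t=-2\int L_tg_n\,dy\to0 . \tag{5}$$
The first two limits follow from vague convergence and monotonicity in $t$. The third holds because, for each $T$, the functions $L_t$ with $t\le T$ form a compact subset of $L^2$ and vanish outside a common bounded interval.

Fix $T$. Let $\tilde M_n$ equal $M_n$ up to time $T$ and continue as an independent Brownian motion. By the Dambis–Dubins–Schwarz theorem, $\tilde M_n=B_n'(\frac12\langle\tilde M_n\rangle)$, where $B_n'$ has the law of $B$. For compactly supported step functions $h,k$, consider the martingale
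$$N=\int h\,dB+\int k\big(\tfrac12\langle\tilde M_n\rangle\big)\,d\tilde M_n .$$
Its terminal value is $\int h\,dB+\int k\,dB_n'$, and its total bracket is at most $4\|h\|_2^2+4\|k\|_2^2$.

The cross term in this bracket is a linear combination, with bounded coefficients, of boundedly many increments of $\langle M_n,B\rangle$ within $[0,T]$. So $\langle N\rangle_\infty\to2\|h\|_2^2+2\|k\|_2^2$ by (5). From $E\exp(iN_\infty+\frac12\langle N\rangle_\infty)=1$ we get
$$Ee^{iN_\infty}\to e^{-\|h\|_2^2-\|k\|_2^2}.$$
The pair $(B,B'_n)$ has fixed marginals and is therefore tight. Hence $(B,B_n')\Rightarrow(B,B')$.

The first coordinate does not depend on $n$. By Lusin's theorem, the convergence is therefore joint with any fixed measurable function of $B$. Since $I(f_n)=I(f)+(F_n-F)(B)+M_n$ and $T$ is arbitrary, (5) and (G1) give
$$\big(A^n,\phi_n(B),I(f_n)\big)\Rightarrow\big(A,\phi(B),I(f)+B'(C)\big).$$

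**The time change.** By Skorokhod's representation theorem, assume this convergence is almost sure, and write it as $(A^n,\psi_n)\to(A,\psi)$. Let $t_n\to t$. Since $A_\infty=\infty$, the sequence $\tau^n_{t_n}$ is bounded. Each of its limit points $s$ satisfies $A_s=t$, so $\psi(s)=\psi(\tau_t)$ by Lemma 5. Thus $\psi_n(\tau^n_{t_n})\to\psi(\tau_t)$.

This proves that $\psi_n\circ\tau^n\to\psi\circ\tau$ locally uniformly. Now use (4). ∎

## 4. An inverse inequality

Fix deterministic $(r,\eta,\xi)$, and let $(z_j)$ satisfy $z_j-z_{j-1}=\eta_j\xi_j$. Let $\mathbf e$ be an exponential time of mean one, independent of $X$. Put
$$\rho_j=\eta_j^{-1}\int_0^\infty e^{-t}P_0(X(t)=j)\,dt .$$

**Proposition 7.** *For an integer $N\ge1$, let*
$$R=\sum_{-N\le j<N}r_j,\qquad M=\sum_{|j|\le N}\eta_j,\qquad \rho=\min_{|j|\le N}\rho_j .$$
*If $\theta>0$ satisfies $1-|E_0e^{i\theta\Xi(\mathbf e)}|^2\le\frac1{16}\min(1,\rho/R)$, then*
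$$\min_c\sum_{-N\le j<N}r_j(z_j-c)^2\le\theta^{-2}\big(3M\sqrt R+1/\sqrt R\big)^2 .$$

*Proof.* Let $u_j=E_je^{i\theta\Xi(\mathbf e)}$ and $J_j=(u_{j+1}-u_j)/r_j$. Let $\mathcal L$ be the generator of $X$. Conditioning on the first jump gives
$$\eta_j^{-1}(J_j-J_{j-1})=(\mathcal Lu)_j=u_j-1-i\theta\xi_ju_j. \tag{6}$$

**An energy bound.** Put $w=1-|u|^2\ge0$ and $\Gamma_j=\eta_j^{-1}(r_j|J_j|^2+r_{j-1}|J_{j-1}|^2)$. We have $\mathcal L|u|^2=2\operatorname{Re}(\bar u\,\mathcal Lu)+\Gamma$. The scenery term in $\bar u\,\mathcal Lu$ is purely imaginary, so (6) gives
$$w-\mathcal Lw=|1-u|^2+\Gamma .$$
The process $e^{-t}w_{X(t)}+\int_0^te^{-s}(w-\mathcal Lw)_{X(s)}\,ds$ is a nonnegative local martingale, hence a supermartingale. Therefore
$$w_0\ge\sum_j\rho_j\eta_j\Gamma_j\ge\rho\,\mathcal E,\qquad\text{where }\ \mathcal E=\sum_{-N\le j<N}r_j|J_j|^2 .$$

The hypothesis now yields $\mathcal E\le1/(16R)$ and $|u_0|\ge3/4$. By Cauchy–Schwarz, $|u_j-u_0|\le\sqrt{R\mathcal E}\le1/4$ for $|j|\le N$. Thus $|u_j|\ge1/2$ for these $j$.

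**A Riccati substitution.** For $-N\le j<N$, set $k_j=i\theta z_j+J_j/u_j$. Dividing (6) by $u_j$ gives, for $-N<j<N$,
$$k_j-k_{j-1}=\eta_j\Big(1-\frac1{u_j}\Big)-\frac{r_{j-1}J_{j-1}^2}{u_{j-1}u_j}.$$
Hence $|k_j-k_0|\le3M+4\mathcal E$. With $c=\operatorname{Im}k_0/\theta$, we obtain
$$\theta|z_j-c|\le3M+4\mathcal E+2|J_j| .$$
In the $\ell^2$ norm with weights $r_j$, the right side has norm at most
$$\sqrt R\,(3M+4\mathcal E)+2\sqrt{\mathcal E}\le3M\sqrt R+1/\sqrt R. \qquad ∎$$

## 5. Proof of Theorem 1

**Lemma 8 (reconstruction).** *Let $\mathcal C\subset\mathbb R$ be countable and dense. There is a measurable map $\mathcal R$ with the following property. If $D$ is admissible and $W$ is continuous at each point of $\mathcal C$, then $\mathcal R(\mu,X_*,\Xi_*)=D$, $Q_D$-almost surely.*

*Proof.* Take $a<0<b$ in $\mathcal C$, and put $u=W(a)$ and $v=W(b)$. Let $\sigma$ be the exit time of $B$ from $(u,v)$. By Lemma 5, $X_*$ first hits $\{a,b\}$ at time $T=A_\sigma$, and
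$$W(X_*(T))=B_\sigma,\qquad \Xi_*(T)=I_\sigma(f)+B'(C_\sigma).$$

Let $\pi_{a,b}$ be the law of $(T,X_*(T),\Xi_*(T))$. After each exit, wait until $X_*$ returns to $0$, and record the corresponding increments up to the next exit. By recurrence, the strong Markov property of $B$ and the independent increments of $B'$, this gives an infinite i.i.d. sample from $\pi_{a,b}$. So every $\pi_{a,b}$ is an almost sure limit of empirical measures computed from the path. It remains to compute $D$ from $\mu$ and these laws.

The function $\Delta_{u,v}(y)=EL_\sigma(y)$ is the tent function supported on $[u,v]$, with peak $|u|v/(|u|+v)$ at $0$.

*Recovering $W$.* We have
$$P(X_*(T)=b)=\frac{|u|}{|u|+v},\qquad ET=\int\Delta_{u,v}(W(x))\,\mu(dx).$$
As $a$ and $b$ vary, the first identity determines $W$ up to a positive factor. The second is homogeneous of degree one in $W$, so it fixes that factor.

*Recovering $F$.* We have
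$$E\,\Xi_*(T)=EF(B_\sigma)=\Delta_{u,v}(0)\Big(\frac{F(v)}v-\frac{F(u)}u\Big).$$
The set $W(\mathcal C\setminus\{0\})$ is dense in $\operatorname{supp}m$. The function $F$ is continuous, and it is affine on gaps. So these numbers determine $F$ up to adding a function $y\mapsto cy$. The condition $F(1)=0$ fixes $c$.

*Recovering $\nu$.* The identity
$$E\big(\Xi_*(T)-F(B_\sigma)\big)^2=2\int\Delta_{u,v}\,(f^2dy+d\nu)$$
gives $\int\Delta_{u,v}\,d\nu$. Multiply by $v/\Delta_{u,v}(0)$ and let $a\uparrow0$. This yields
$$\Psi(v)=\int_{[0,v)}(v-y)\,\nu(dy)\qquad\text{for positive }v\in W(\mathcal C).$$
The function $\Psi$ is continuous and affine on gaps, so it is determined on $[0,\infty)$. Its right derivative is $\nu[0,v]$. The negative half-line is treated in the same way.

All these operations are countable limits of measurable operations. ∎

We also need an approximation fact. For regular $(W,\mu)$, let $P_kf$ be obtained by averaging $f$ over each cell $[W(j/k),W((j+1)/k))$. Then
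$$P_kf\to f\ \text{ in }L^2_{\rm loc}\quad\text{whenever }f\in L^2_{\rm loc}\text{ is constant on each gap.} \tag{7}$$
To see this, write $f=\psi\circ\phi$ a.e., with $\psi\in L^2_{\rm loc}(dW)$. For continuous $\psi$ the convergence is locally uniform. Continuous functions are dense, and $P_k$ is a contraction on $L^2[W(-K),W(K))$. This proves (7).

**Proof that (b2) implies (b1) and the stated convergence.** Use Skorokhod's representation theorem for $D_n$. The quenched law $Q_n$ is a measurable function of $D_n$. By Proposition 6, almost surely $D$ is admissible and $Q_n\to Q_D$. Averaging gives the annealed convergence.

**Proof that (a3) implies (a2).** Fix $N\ge1$. By (E), for large $K$ the interval
$$\Lambda_n=[S_n(-K),S_n(K))$$
contains $[-N,N]$ with probability close to one, uniformly in $n$.

On this event, the minimizer $c$ in $\mathcal H_n(K)$ satisfies $\|z_n\circ\phi_n-c\|_{L^2[-N,N]}^2\le\mathcal H_n(K)$. Hence also $|\bar z_n-c|^2\le\mathcal H_n(K)$, and so
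$$q_n[-N,N]\le(1+\sqrt{2N})^2\,\mathcal H_n(K).$$
Thus $(q_n)$ is tight. So is $(F_n)$, because $|F_n(y)-F_n(y')|^2\le|y-y'|\,q_n[-N,N]$ on $[-N,N]$. Therefore $(D_n)$ is tight. Applying the previous step along subsequences gives (a2).

Clearly (a2) implies (a1).

**Proof that (a1) implies (a3).** By dominated convergence, $(\Xi_n(\mathbf e))_n$ is tight. Let $\chi_n(\theta)$ be the quenched characteristic function of $\Xi_n(\mathbf e)$. Then
$$\sup_nE\big[1-|\chi_n(\theta)|^2\big]\le2\sup_nE\big[2\wedge\theta|\Xi_n(\mathbf e)|\big]\longrightarrow0\quad\text{as }\theta\downarrow0. \tag{8}$$

Apply Proposition 7 with $N=Kn$ to the rescaled data $(r_j/a_n,\ \eta_j/h_n,\ h_n\xi_j/b_n)$, whose additive functional is $\Xi_n$. By (E), the corresponding sequences $R$, $1/R$ and $M$ are tight.

The sequence $1/\rho$ is tight as well. To check this, assume the convergence in (E) is almost sure, and fix the environments. By the time-change representation,
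$$\rho_j=E\int_0^\infty e^{-A^n_s}\,d_sL_s(s_{n,j})\ge E\big[e^{-A_1^n}L_1(s_{n,j})\big].$$
The points $s_{n,j}$ with $|j|\le Kn$ stay bounded. If $y_n\to y$ along a subsequence, (G2) and Fatou's lemma give
$$\liminf E\big[e^{-A^n_1}L_1(y_n)\big]\ge E\big[e^{-A_1}L_1(y)\big]>0 .$$
Hence $\liminf_n\rho>0$.

Given $\varepsilon>0$, (8) now provides one $\theta>0$ such that, for every $n$, the hypothesis of Proposition 7 holds with probability at least $1-\varepsilon$. The conclusion of that proposition gives (a3).

**Proof that (b1) implies (b2).** Condition (b1) implies (a1), so $(D_n)$ is tight by the above. Choose a countable dense set $\mathcal C$ of almost sure continuity points of $W$. This choice depends only on the law of $W$ in (E).

Let $D$ be any subsequential limit. The law of the associated triple $(\mu,X_*,\Xi_*)$ is fixed by (b1). By Lemma 8, $D=\mathcal R(\mu,X_*,\Xi_*)$ almost surely. So all subsequential limits have the same law.

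**Proof of (c).** Take $a_n=b_n=h_n=1$, $s_{n,j}=W(j/n)$ and $\eta_j=\mu[j/n,(j+1)/n)$. Then $(S_n,\mu_n)\to(W,\mu)$. Up to an additive constant, any function that is constant on the cells $[s_{n,j},s_{n,j+1})$ equals $z_n\circ\phi_n$ for a suitable scenery.

First let $\nu=\sum_{i\le k}w_i\delta_{W(x_i)}$, where the $x_i$ are distinct continuity points of $W$. The cell $e_{n,i}$ containing $W(x_i)$ has length tending to $0$. By (7), the functions
$$P_nf+\sum_i\sqrt{w_i/|e_{n,i}|}\;1_{e_{n,i}}$$
converge weakly to $f$ on compact sets, and their squares converge vaguely to $f^2dy+\nu$. So $D_n\to D$.

Measures of this form are vaguely dense among the Radon measures that charge no gap. A diagonal argument finishes the proof. ∎

## 6. Proof of Theorem 2

We first show that $\nu$ can be detected from $\Xi_*$ alone. Fix $T>0$ and write
$$[\psi]_\varepsilon=\frac1\varepsilon\int_0^T\big(\psi(t+\varepsilon)-\psi(t)\big)^2dt,\qquad0<\varepsilon\le1 .$$

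**Lemma 9.** *For admissible $D$, $[\Xi_*]_\varepsilon\to2C_{\tau_T}$ in probability as $\varepsilon\to0$.*

*Proof.* Given $B$, the process $B'(C_\tau)$ is a continuous martingale with bracket $2C_\tau$. For continuous martingales, $[\cdot]_\varepsilon$ converges in probability to the bracket at time $T$ [RV]. Since $[\cdot]_\varepsilon^{1/2}$ is a seminorm, it remains to prove that $[I_\tau(f)]_\varepsilon\to0$.

Let $\kappa=EL_{\tau_{T+1}}(0)$. The process $A$, evaluated at the inverse local time at $0$, is a nonzero subordinator. Its passage times have finite mean, so $\kappa<\infty$.

For $y\ge0$ and bounded stopping times $\sigma$, Tanaka's formula gives
$$EL_\sigma(y)=E(B_\sigma-y)^+\le EB_\sigma^+=EL_\sigma(0).$$
By symmetry and monotone convergence, $EL_{\tau_{T+1}}(y)\le\kappa$ for all $y$.

Put
$$g=(f-P_kf)1_{[W(-K),W(K))},\qquad G=\int_0^\cdot g,\qquad M=\int_0^\cdot g(B)\,dB,\qquad Y=B_\tau .$$
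Then $G$ has compact support and $I_\tau(g)=G(Y)-M_\tau$. First,
$$E[M_\tau]_\varepsilon\le E\langle M\rangle_{\tau_{T+1}}\le2\kappa\|g\|_2^2 .$$

Next, $Y$ is an $m$-symmetric Markov process. Its Dirichlet form is the trace on $\operatorname{supp}m$ of the form $\int(G')^2dy$ [FOT, Theorem 6.2.1]. So the energy of $G$ for $Y$ is at most $\|g\|_2^2$. By the spectral theorem, the function $\psi(y)=E_y(G(Y_\varepsilon)-G(y))^2$ satisfies $\int\psi\,dm\le2\varepsilon\|g\|_2^2$. Hence
$$E[G(Y)]_\varepsilon=\frac1\varepsilon\int\psi(y)\,EL_{\tau_T}(y)\,m(dy)\le2\kappa\|g\|_2^2 .$$

Suppose $B$ stays in $(W(-K),W(K))$ up to time $\tau_{T+1}$. Then $I_\tau(f)=I_\tau(P_kf)+I_\tau(g)$ on $[0,T+1]$. The process $I_\tau(P_kf)$ is continuous by Lemma 5 and has bounded variation by (1). So $[I_\tau(P_kf)]_\varepsilon\to0$.

Now let $\varepsilon\to0$, then $k\to\infty$ using (7), and finally $K\to\infty$. ∎

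From now on assume (I). We use two consequences of independence.

**Weighted sums.** Let $w_j\ge0$ be finitely many random weights, jointly independent of the $r_j$ with the same indices. Put $U=\sum r_jw_j$ and $H=\sum\Phi(w_j)$. Then
$$\tfrac13E[1\wedge H]\le E[1\wedge U]\le E[1\wedge H]. \tag{9}$$
The upper bound follows from subadditivity of $1\wedge x$, after conditioning on the weights.

For the lower bound, the inequality $1-e^{-x}\ge\frac12(1\wedge x)$ gives $E[e^{-U}\mid w]\le e^{-H/2}$. Then use $1\wedge U\ge1-e^{-U}$ and $1-e^{-H/2}\ge\frac13(1\wedge H)$.

In the normal case, $\Phi(t)=t\int_0^{1/t}P(r_0>s)\,ds\asymp1\wedge t^\alpha$. So, with constants depending only on the law of $r_0$,
$$E[1\wedge U]\asymp E[1\wedge H]\asymp E\Big[1\wedge\sum w_j^\alpha\Big]. \tag{10}$$
This proves that (L) and (3) are equivalent. Replacing $w_j$ by $\varepsilon w_j$ and letting $\varepsilon\to0$ shows also that a sequence of sums $\sum r_jw_j$ is tight if and only if the sums $\sum w_j^\alpha$ are tight.

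**Exchangeability.** Let $g\ge0$ be a measurable process independent of $(r_j)$. Each of the $2Kn$ cells in $\Lambda_n$ has expected relative length $1/(2Kn)$. Therefore
$$E\Big[\frac1{|\Lambda_n|}\int_{\Lambda_n}g(\phi_n(y))\,dy\Big]=\frac1{2K}\int_{-K}^KEg(x)\,dx. \tag{11}$$
For $g$ independent of $W$, the same identity holds with $\phi$ and $[W(-K),W(K))$, since $W$ has exchangeable increments. Recall that $|\Lambda_n|$ is tight, and that $\Lambda_n$ contains any given compact set with high probability when $K$ is large.

**Proof of (a).** Suppose the infima are tight. Choose a scenery-measurable $c$ that attains the infimum to within $1$. Then (10), with $w_j=(z_{n,j}-c)^2/a_n$, gives (a3). So $(\Xi_n)$ is tight.

Conversely, assume (a3). The minimizer $c$ in $\mathcal H_n(K)$ depends on the resistances, so we first decouple it from them.

Let $R^+$ and $R^-$ be the sums of $r_j/a_n$ over $0\le j<Kn$ and over $-Kn\le j<0$. Let $c^\pm$ be the $r$-weighted means of $z_{n,j}$ over these two ranges. Then $|c^\pm-c|^2\le\mathcal H_n(K)/R^\pm$, and both $R^\pm$ and $1/R^\pm$ are tight. Hence the following are tight:
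$$c^+-c^-,\qquad \sum_{0\le j<Kn}\frac{r_j}{a_n}(z_{n,j}-c^-)^2 .$$
The pair formed by $c^-$ and the scenery is independent of $(r_j)_{j\ge0}$. By (10), $\int_0^K|z_n-c^-|^{2\alpha}dx$ is tight. Symmetrically, so is $\int_{-K}^0|z_n-c^+|^{2\alpha}dx$. Since $c^+-c^-$ is tight, $\int_{-K}^K|z_n-c^+|^{2\alpha}dx$ is tight.

**Proof that (L) implies (FS).** By (9), condition (L) is equivalent to
$$\lim_{M\to\infty}\limsup_nE\Big[1\wedge\int_{\Lambda_n}(z_n\circ\phi_n)^2\,1_{\{|z_n\circ\phi_n|>M\}}\,dy\Big]=0\quad\text{for every }K. \tag{12}$$

For a function $z$, write $z^M=(-M)\vee(z\wedge M)$ and $z^{M,\delta}(x)=z^M(\delta\lfloor x/\delta\rfloor)$. Almost surely $W$ is continuous on $\delta\mathbb Z$. So finite-dimensional convergence and independence give
$$(S_n,\,z_n^{M,\delta}\circ\phi_n)\Rightarrow(W,\,Z^{M,\delta}\circ\phi),$$
with the second coordinate in $L^2_{\rm loc}$.

By bounded convergence and continuity in probability,
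$$\lim_{\delta\to0}\lim_n\int_{-K}^KE\big(z_n^M-z_n^{M,\delta}\big)^2dx=\lim_{\delta\to0}\int_{-K}^KE\big(Z^M-Z^{M,\delta}\big)^2dx=0 .$$
By (11) and the approximation theorem for weak convergence [B, Theorem 3.2], it follows that $(S_n,z_n^M\circ\phi_n)\Rightarrow(W,Z^M\circ\phi)$ for every $M$.

For $M<M'\le\infty$ we have $|z^{M'}-z^M|\le|z|1_{\{|z|>M\}}$. Passing to the limit in (12) therefore shows that $(Z^M\circ\phi)_M$ is Cauchy in probability in $L^2_{\rm loc}$. Its limit must be $Z\circ\phi$, so $Z\circ\phi\in L^2_{\rm loc}$.

A second use of (12) and the approximation theorem gives $(S_n,z_n\circ\phi_n)\Rightarrow(W,Z\circ\phi)$. Thus $D_n$ converges, with $\nu=0$ and $f=Z\circ\phi$ up to a constant. Now apply Theorem 1(b).

**Proof that (FS) implies (L).** By Theorem 1(a) and its proof, $(D_n)$ is tight. For any subsequential limit, $\Xi_*$ has the law of $\Xi^Z$. Lemma 9, applied to both processes, shows that $C_{\tau_T}=0$ almost surely for every $T$. Since $\tau_T\to\infty$ and $L_t(y)\uparrow\infty$, we get $\nu=0$.

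By Proposition 6, $f_n$ converges in law in $L^2_{\rm loc}$ along that subsequence. Hence $(f_n)$ is tight in $L^2_{\rm loc}$.

The constants $\bar z_n$ are tight too. Indeed, suppose $\|f_n\|_{L^2[0,1]}\le M/2$ and $|\bar z_n|\ge2M$. Then $|z_n\circ\phi_n|\ge M$ on a subset of $[0,1]$ of measure at least $3/4$. By (11), this has small probability for large $M$, because
$$\limsup_n\int_{-K}^KP(|z_n(x)|\ge M)\,dx\le\int_{-K}^KP(|Z(x)|\ge M)\,dx\xrightarrow[M\to\infty]{}0 .$$

So $(z_n\circ\phi_n)$ is tight in $L^2_{\rm loc}$. Compact subsets of $L^2[-N,N]$ have uniformly integrable squares. This gives (12), and hence (L). ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Assume the convergence is almost sure. Up to an additive constant, $z_n\circ\phi_n$ equals
$$g_n(y)=pU_n\big(\tfrac{j+1}n\big)+(1-p)U_n\big(\tfrac jn\big),\qquad y\in[s_{n,j},s_{n,j+1}).$$

If $Z$ is continuous at $\phi(y)$, then $g_n(y)\to Z(\phi(y))$ by (G1).

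Suppose instead that $y$ lies in the gap at $x$. Joint $J_1$ convergence provides indices $j_n$ such that $(S_n,U_n)(j_n/n)\to(W,Z)(x-)$ and $(S_n,U_n)((j_n+1)/n)\to(W,Z)(x)$. Hence $g_n(y)\to Z_p(x)$.

These two cases cover all but countably many $y$. The $g_n$ are uniformly bounded on compact sets, so $g_n\to Z_p\circ\phi$ in $L^2_{\rm loc}$. Theorem 1(b) therefore applies, with $\nu=0$.

By Lemma 8, the law of $(\mu,X_*,\Xi_*)$ determines the law of $(W,f)$, where $f=Z_p\circ\phi-c$ for a random constant $c$. The essential left limit of $f$ at $W(x-)$ is $Z(x-)-c$. Its essential right limit at $W(x)$ is $Z(x)-c$. At a common jump these two values differ, and the value of $f$ on the gap then determines $p$. ∎

**Proof of Theorem 4.** Up to an additive constant, $z_n\circ\phi_n=g_n'+g_n''$. Here $g_n'$ is the contribution of $\xi'$, and $g_n''=\zeta_j/b_n$ on $[s_{n,j},s_{n,j+1})$.

If $\gamma\ge\gamma_c$, then $b_n=n^{1/\beta}$, and the preceding proof gives $g_n'\Rightarrow Z\circ\phi$ in $L^2_{\rm loc}$, jointly with $S_n$. If $\gamma<\gamma_c$, then $n^{1/\beta}/b_n\to0$, so $g_n'\to0$ in probability in $L^2_{\rm loc}$. Note that $\gamma_c<2\alpha$.

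*The case $\gamma>\gamma_c$.* Choose $\gamma'$ with $\gamma_c<\gamma'<\min(\gamma,2\alpha)$. Since $E|\zeta_0|^{\gamma'}<\infty$,
$$\frac1n\sum_{|j|\le Kn}\Big|\frac{\zeta_j}{b_n}\Big|^{2\alpha}\le n^{-2\alpha/\gamma_c}\Big(\sum_{|j|\le Kn}|\zeta_j|^{\gamma'}\Big)^{2\alpha/\gamma'}=O_P\big(n^{2\alpha(1/\gamma'-1/\gamma_c)}\big)\to0 .$$
By (10), $g_n''\to0$ in probability in $L^2_{\rm loc}$. So the limit is $\Xi^Z$.

*The case $\gamma\le\gamma_c$.* Now $a_nb_n^2=n^{2/\gamma}$, so
$$V_n(x):=\int_0^{S_n(x)}(g_n'')^2dy=n^{-2/\gamma}\sum_{0\le j<\lfloor nx\rfloor}r_j\zeta_j^2 .$$
The variable $r_0$ has a finite moment of some order greater than $\gamma/2$. Breiman's lemma [Br] therefore gives
$$P(r_0\zeta_0^2>t)\sim E[r_0^{\gamma/2}]\,t^{-\gamma/2}.$$

For $\varepsilon,M>0$,
$$nP\big(r_0>\varepsilon a_n,\ r_0\zeta_0^2>\varepsilon a_nb_n^2\big)\le nP(r_0>Ma_n)+nP(r_0>\varepsilon a_n)\,P(\zeta_0^2>\varepsilon b_n^2/M).$$
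The right side tends to $M^{-\alpha}$, and $M$ is arbitrary. So the limiting Lévy measure of the i.i.d. vectors $(r_j/a_n,\ r_j\zeta_j^2/n^{2/\gamma})$ is concentrated on the two axes.

Both tail indices are below one, so small summands are negligible by Karamata's theorem. The functional limit theorem for i.i.d. arrays [R, Theorem 7.1] gives $(S_n,V_n)\Rightarrow(W,V)$, with $W$ and $V$ independent. This convergence is joint with that of the partial sums of the independent sequence $\xi'$.

By (11), $g_n''\to0$ locally in measure, in probability. Using Skorokhod's representation theorem, assume that all these convergences are almost sure.

The integral $\int_0^y(g_n'')^2$ lies between $V_n(\phi_n(y))$ and $V_n(\phi_n(y)+1/n)$. Since $W$ and $V$ have no common jumps, it converges to $V(\phi(y))$ for all but countably many $y$. Thus $(g_n'')^2dy$ converges to the image $\nu$ of $dV$ under $W$.

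In particular, $g_n''$ is bounded in $L^2$ on compact sets. It also tends to $0$ in measure, so it tends weakly to $0$. Since $g_n'$ converges strongly, the cross term $g_n'g_n''\,dy$ vanishes in the limit.

Hence $D_n$ converges with this $\nu$. Up to a constant, $f=Z\circ\phi$ if $\gamma=\gamma_c$, and $f=0$ if $\gamma<\gamma_c$. Finally, $C_{\tau_t}=\int L_*(t,x)\,dV(x)$, so Theorem 1(b) gives the stated limits. ∎
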